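\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\N{\mathcal N}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{Allee effect vs.\ heavy tails in monostable reaction diffusion equations: a proof by flat solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Alfaro's results on monostable reaction-diffusion equations with a weak Allee effect and an algebraic initial tail: the exact threshold for acceleration, and the two-sided estimate of the accelerating level sets, with the same constants. Instead of building barriers that follow the front, we compare the solution with spatially constant solutions, corrected by one exponential. This locates all level sets up to an error that is linear in time, and both regimes are read from the same estimate. Only the comparison principle is used, and the assumptions on the nonlinearity are slightly weakened.
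\end{abstract}

\section{Introduction}\label{s:intro}

This note deals with the large time position of the {\it level sets} of the solution of
\begin{equation}\label{eq}
\partial_t u=\partial_{xx}u+f(u),\quad t>0,\ x\in\R.
\end{equation}
The nonlinearity is monostable and behaves like $s^\beta$, $\beta>1$, near zero (a {\it weak Allee effect}), and the initial datum is front-like with an {\it algebraic tail} $x^{-\alpha}$. Alfaro \cite{Alf} proved that the level sets travel at finite speed when $\beta\geq 1+\frac1\alpha$. When $\beta<1+\frac1\alpha$ they accelerate, and he trapped them between two explicit multiples of $t^{\frac1{\alpha(\beta-1)}}$. Our aim is to derive these results from one elementary comparison.

\medskip

\noindent{\bf Barriers that follow the front.} Acceleration by heavy tails was established in the Fisher-KPP case by Hamel and Roques \cite{Ham-Roq}. Their barriers are built on the solution of an ordinary differential equation started from $u_0(x)$, with $x$ as a parameter. In the degenerate case, after the numerical and formal studies \cite{Kay-She-Leo,Nee-Bar,Lea-Nee-Kay}, this strategy was carried out in \cite{Alf} with three constructions: an algebraic traveling supersolution, an accelerating supersolution, and an accelerating small bump. Each requires an estimate of the second derivative of the barrier. The bump also requires a condition on the higher order term of $f$, which is removed afterwards. It controls only small levels, so that the other levels need a further step, based on a propagation theorem of Zlato\v s \cite{Zla}.

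The results were extended to nonlinear diffusion in \cite{Alf-Gil}. Bouin, Coville and Zhang \cite{Bou-Cov-Zha} treated logarithmically degenerate nonlinearities with barriers of the same kind. A Hamilton-Jacobi approach to heavy tails, for KPP nonlinearities, can be found in \cite{Lia-Xu-Zho}.

\medskip

\noindent{\bf Flat solutions.} We fix the time $t$ of observation first, and bound $u_0$ by a {\it constant} on a half-line chosen in terms of $t$. The solution issued from this constant is flat, that is independent of $x$. Since $f$ is Lipschitz continuous, the data outside the half-line are felt only up to a distance $\mathcal O(t)$. This loss is harmless in both regimes: in the first one a bound $\mathcal O(t)$ is what we want, and in the second one it is negligible.

Both ingredients have appeared before. The closest work is that of Henderson \cite{Hen}, who compares the solution of a KPP equation with flat (or periodic) solutions chosen in terms of the final time. He also mentions, without proof, a version with a linear error \cite[Remark 2.3]{Hen}. His barriers are products of such a solution with the solution of a linear equation, and they require $f(s)/s$ to be decreasing, which excludes an Allee effect. We use an additive correction instead, which works for every Lipschitz $f$. The resulting Lemma \ref{lem:flat} is a half-line form of the standard fact that perturbations propagate at finite speed, see for instance Zhang and Zlato\v s \cite[Lemma 2.5]{Zha-Zla}. Our contribution is the observation that this fact can replace the three constructions of \cite{Alf}, with no loss in the threshold or in the constants.

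\section{Assumptions and main results}\label{s:results}

The two standing assumptions are those of \cite{Alf}.

\begin{assumption}[Initial datum]\label{ass:initial}
The function $u_0:\R\to(0,1]$ is uniformly continuous, with $\liminf_{x\to-\infty}u_0(x)>0$ and $\lim_{x\to+\infty}u_0(x)=0$.
\end{assumption}

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f\in C^1([0,1])$ is positive in $(0,1)$, and $f(0)=f(1)=f'(0)=0$.
\end{assumption}

In particular, the infimum of $u_0$ over any half-line $(-\infty,y]$ is positive. Let $u$ be the solution of \eqref{eq} with values in $[0,1]$ and $u(0,\cdot)=u_0$. For $\lambda\in(0,1)$ we write
$$
E_\lambda(t):=\{x\in\R:\ u(t,x)=\lambda\}.
$$
The following preliminary facts are known. In \cite{Alf} they are taken from \cite{Zla} and \cite{Ham-Roq}; see also \cite{Aro-Wei}. We shall prove them too.

\begin{lem}[Invasion]\label{lem:invasion}
We have $\lim_{x\to+\infty}u(t,x)=0$ for every $t\geq0$, and there is $\gamma>0$ such that $\lim_{t\to\infty}\inf_{x\leq\gamma t}u(t,x)=1$. Consequently, for every $\lambda\in(0,1)$,
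\begin{equation}\label{nonempty}
\emptyset\neq E_\lambda(t)\subset(\gamma t,+\infty)\quad\text{for all large } t.
\end{equation}
\end{lem}

Let $\alpha>0$ and $\beta>1$. Upper bounds on the level sets will be obtained under the hypothesis
\begin{equation}\label{up}
\limsup_{s\to0^+}\frac{f(s)}{s^\beta}\leq\overline r,\qquad u_0(x)\leq\frac{\overline C}{x^\alpha}\quad\forall x\geq x_0,
\end{equation}
and lower bounds under the hypothesis
\begin{equation}\label{low}
\liminf_{s\to0^+}\frac{f(s)}{s^\beta}\geq r,\qquad u_0(x)\geq\frac{C}{x^\alpha}\quad\forall x\geq x_0,
\end{equation}
where $r,\overline r,C,\overline C,x_0$ are positive constants. For $\rho>0$ and $K>0$ we set
$$
X_{\rho,K}(t):=\left(\rho K^{\beta-1}(\beta-1)t\right)^{\frac1{\alpha(\beta-1)}}.
$$

We begin with the region on or above the hyperbola $\beta=1+\frac1\alpha$.

\begin{theo}[Finite speed]\label{th:no-acc}
Suppose that $\beta\geq1+\frac1\alpha$ and that \eqref{up} holds. Then there is $c>0$ such that, for every $\lambda\in(0,1)$,
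$$
\emptyset\neq E_\lambda(t)\subset(\gamma t,ct)\quad\text{for all large }t.
$$
\end{theo}

Below the hyperbola, $X_{\rho,K}$ is superlinear, and it gives the position of the level sets.

\begin{theo}[Acceleration]\label{th:acc}
Suppose that $\beta<1+\frac1\alpha$ and that \eqref{low} holds. Then, for every $\lambda\in(0,1)$ and $\ep\in(0,r)$,
$$
\emptyset\neq E_\lambda(t)\subset\big(X_{r-\ep,C}(t),+\infty\big)\quad\text{for all large }t.
$$
\end{theo}

\begin{theo}[Two-sided estimate]\label{th:sandwich}
Suppose that $\beta<1+\frac1\alpha$ and that both \eqref{up} and \eqref{low} hold. Then, for every $\lambda\in(0,1)$ and $\ep\in(0,r)$,
$$
\emptyset\neq E_\lambda(t)\subset\big(X_{r-\ep,C}(t),X_{\overline r+\ep,\overline C}(t)\big)\quad\text{for all large }t.
$$
\end{theo}

These statements contain Theorems 2.3, 2.5 and 2.6 of \cite{Alf} (numbered as in the arXiv version), where $X_{r-\ep,C}$ and $X_{\overline r+\ep,\overline C}$ are called $x^-$ and $x^+$. Indeed, the hypotheses on $u_0$ are the same. The hypotheses on $f$ made there are, respectively,
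\begin{itemize}
\item $f(s)\leq rs^\beta(1-s^\delta)$ near $0$, for some $\delta>0$, which gives the condition on $f$ in \eqref{up} with $\overline r=r$;
\item $f(s)\geq rs^\beta(1-s^\delta)$ near $0$, for some $\delta>0$, which gives the condition on $f$ in \eqref{low};
\item the previous bound together with $f(s)\leq\overline rs^\beta$ on $[0,1]$, which gives both.
\end{itemize}
The case of tails lighter than every power, \cite[Corollary 2.4]{Alf}, is Theorem \ref{th:no-acc} with $\alpha=\frac1{\beta-1}$.

\begin{rem}
In Theorem \ref{th:sandwich}, the constant $\overline r$ depends only on the behavior of $f$ at zero. Hence, if $\beta<1+\frac1\alpha$, $f(s)\sim rs^\beta$ as $s\to0^+$ and $u_0(x)\sim Cx^{-\alpha}$ as $x\to+\infty$, then all points of $E_\lambda(t)$ are of the form $(1+o(1))X_{r,C}(t)$, whatever the shape of $f$ away from zero. To see this, apply the theorem with tail constants $C\mp\ep$ and let $\ep\to0$.
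\end{rem}

Section \ref{s:flat} contains the comparison with flat solutions and the estimate that is common to the three theorems. Lemma \ref{lem:invasion} and Theorem \ref{th:no-acc} are proved in Section \ref{s:no-acc}, and Theorems \ref{th:acc} and \ref{th:sandwich} in Section \ref{s:acc}.

\section{Comparison with flat solutions}\label{s:flat}

We extend $f$ by zero outside $[0,1]$. It is then Lipschitz continuous on $\R$ with constant $L:=\max_{[0,1]}|f'|$. We write $\N v:=\partial_tv-\partial_{xx}v-f(v)$.

The comparison principle is used in the following classical form \cite[Chapter 3]{Pro-Wei}. Let $v,w$ be continuous on $[0,\infty)\times\R$, and of class $C^1$ in $t$ and $C^2$ in $x$ for $t>0$. If $\N v\leq0\leq\N w$, if $v-w$ is bounded from above, and if $v\leq w$ at $t=0$, then $v\leq w$ everywhere.

For $m\in(0,1)$, let $U(t;m)$ be the flat solution defined by
$$
\partial_tU=f(U),\quad U(0;m)=m.
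$$
It increases to $1$ as $t\to\infty$, and it reaches a level $\lambda\in(m,1)$ at time $\int_m^\lambda\frac{ds}{f(s)}$.

\subsection{A flat solution plus or minus an exponential}

\begin{lem}[Comparison on a half-line]\label{lem:flat}
Let $t_0\geq0$, $y\in\R$ and $m\in(0,1)$.
\begin{itemize}
\item[(i)] If $u(t_0,\cdot)\leq m$ on $[y,+\infty)$, then
$$
u(t_0+t,x)\leq U(t;m)+e^{(L+1)t-(x-y)},\quad\forall t\geq0,\ \forall x\in\R.
$$
\item[(ii)] If $u(t_0,\cdot)\geq m$ on $(-\infty,y]$, then
$$
u(t_0+t,x)\geq U(t;m)-e^{(L+1)t+(x-y)},\quad\forall t\geq0,\ \forall x\in\R.
$$
\end{itemize}
\end{lem}

\begin{proof}
Each of the two exponentials, say $z$, satisfies $\partial_tz-\partial_{xx}z=Lz$. Thus
$$
\N(U+z)=Lz+f(U)-f(U+z)\geq0,\qquad\N(U-z)=-Lz+f(U)-f(U-z)\leq0.
$$
At $t=0$ the claimed inequality holds on the given half-line by assumption, and on the opposite one because $z\geq1$ there. Since $u-(U+z)$ and $(U-z)-u$ are at most $1$, the comparison principle applies.
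\end{proof}

\subsection{The front up to a linear error}

Formally, if $f(s)=\rho s^\beta$, $u_0(x)=Kx^{-\alpha}$ and diffusion is ignored, then $X_{\rho,K}(t)$ is the point where the solution blows up at time $t$. This suggests applying Lemma \ref{lem:flat} with $y=X_{\rho,K}(t)$. The next result holds on both sides of the hyperbola.

\begin{prop}[Position of the front]\label{prop:front}
Let $\alpha>0$ and $\beta>1$.
\begin{itemize}
\item[(i)] If \eqref{up} holds and $\rho>\overline r$, then
$$
\lim_{t\to\infty}\ \sup\big\{u(t,x):\ x\geq X_{\rho,\overline C}(t)+(L+2)t\big\}=0.
$$
\item[(ii)] If \eqref{low} holds and $0<\rho<r$, then
$$
\lim_{t\to\infty}\ \inf\big\{u(t,x):\ x\leq X_{\rho,C}(t)-(L+2)t\big\}=1.
$$
\end{itemize}
\end{prop}

\begin{proof}
Let $m_t:=(\rho(\beta-1)t)^{-\frac1{\beta-1}}$, which tends to $0$ as $t\to\infty$. For all fixed $K>0$ and $\sigma>0$,
\begin{equation}\label{mt}
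\frac{K}{X_{\rho,K}(t)^\alpha}=m_t,\qquad\int_{m_t}^\sigma\frac{ds}{s^\beta}=\rho t+\mathcal O(1).
\end{equation}
Fix an arbitrary $\lambda\in(0,1)$. Below, $t$ is a large time, and Lemma \ref{lem:flat} is applied with $t_0=0$ and with the constant $m=m_t$.

\smallskip

(i) We have $u_0\leq m_t$ on $[X_{\rho,\overline C}(t),+\infty)$ by \eqref{up} and \eqref{mt}. Hence
$$
u(t,x)\leq U(t;m_t)+e^{-t},\quad\forall x\geq X_{\rho,\overline C}(t)+(L+2)t.
$$
Pick $\rho'\in(\overline r,\rho)$, and $\sigma\in(0,\lambda)$ such that $f(s)\leq\rho's^\beta$ on $(0,\sigma]$. By \eqref{mt}, the time needed by $U(\cdot\,;m_t)$ to reach $\lambda$ is
$$
\int_{m_t}^\lambda\frac{ds}{f(s)}\geq\frac\rho{\rho'}\,t+\mathcal O(1)>t.
$$
So $U(t;m_t)<\lambda$ for all large $t$. As $\lambda$ is arbitrary, (i) follows.

\smallskip

(ii) We have $u_0\geq m_t$ on $[x_0,X_{\rho,C}(t)]$ by \eqref{low} and \eqref{mt}. The same is true on $(-\infty,x_0]$, where $u_0$ has a positive infimum. Hence
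$$
u(t,x)\geq U(t;m_t)-e^{-t},\quad\forall x\leq X_{\rho,C}(t)-(L+2)t.
$$
Pick $\rho'\in(\rho,r)$, and $\sigma\in(0,\lambda)$ such that $f(s)\geq\rho's^\beta$ on $(0,\sigma]$. Since $f>0$ on $[\sigma,\lambda]$, we now get
$$
\int_{m_t}^\lambda\frac{ds}{f(s)}\leq\frac\rho{\rho'}\,t+\mathcal O(1)<t.
$$
So $U(t;m_t)>\lambda$ for all large $t$. As $\lambda$ is arbitrary, (ii) follows.
\end{proof}

\section{Finite speed on or above the hyperbola}\label{s:no-acc}

We first prove the preliminary facts, which do not involve $\alpha$ or $\beta$.

\begin{proof}[Proof of Lemma \ref{lem:invasion}]
For every $m\in(0,1)$ we have $u_0\leq m$ on some half-line $[y,+\infty)$. Lemma \ref{lem:flat} (i) gives $\limsup_{x\to+\infty}u(t,x)\leq U(t;m)\leq me^{Lt}$, and we let $m\to0$.

For the invasion, let $\eta:=\frac12\inf_{x\leq0}u_0(x)\in(0,\frac12]$, and define $\mu>0$ by $\mu^2:=\min_{[\eta/8,\eta]}f$. Consider the $C^2$ function
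$$
v:=\eta\,\big(\max(1-z,0)\big)^3,\quad\text{where } z:=e^{\mu(x-\mu t)}.
$$
It vanishes where $z\geq1$, and where $z<1$ it satisfies
$$
\partial_tv-\partial_{xx}v=6\eta\mu^2z(1-z)(1-2z).
$$
If $\frac12\leq z<1$, the right-hand side is nonpositive. If $z\leq\frac12$, it is at most $\mu^2$ because $z(1-2z)\leq\frac18$, and $\mu^2\leq f(v)$ because $v\in[\eta/8,\eta]$. Thus $\N v\leq0$. Since $v(0,\cdot)\leq u_0$, we get $u\geq v$, and so
$$
u(t,x)\geq\frac\eta8,\quad\forall t\geq0,\ \forall x\leq\mu t-\frac{\ln2}\mu.
$$
Now fix $T>0$. For $t\geq T$, Lemma \ref{lem:flat} (ii) with $t_0=t-T$ yields
$$
\inf_{x\leq\mu t/2}u(t,x)\geq U(T;\eta/8)-2^{1/\mu}e^{(L+1+\mu)T-\mu t/2}.
$$
Letting $t\to\infty$ and then $T\to\infty$ proves the claim with $\gamma=\mu/2$. Finally, \eqref{nonempty} follows from the two limits and the continuity of $u(t,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no-acc}]
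Take $\rho=2\overline r$ and $c:=X_{\rho,\overline C}(1)+L+2$. Since $\alpha(\beta-1)\geq1$, we have $X_{\rho,\overline C}(t)+(L+2)t\leq ct$ for $t\geq1$. By Proposition \ref{prop:front} (i), $u(t,\cdot)<\lambda$ on $[ct,+\infty)$ for all large $t$. The remaining assertions are \eqref{nonempty}.
\end{proof}

\section{Acceleration below the hyperbola}\label{s:acc}

Here $\alpha(\beta-1)<1$. For $0<\rho_1<\rho_2$, the difference $X_{\rho_2,K}(t)-X_{\rho_1,K}(t)$ is a positive multiple of $t^{\frac1{\alpha(\beta-1)}}$, so that
\begin{equation}\label{absorb}
X_{\rho_1,K}(t)+(L+2)t\leq X_{\rho_2,K}(t)\quad\text{for all large }t.
\end{equation}
The linear error is therefore absorbed by any change of $\rho$. The level sets are nonempty for large $t$ by \eqref{nonempty}, and it only remains to locate them.

\begin{proof}[Proof of Theorem \ref{th:acc}]
Take $\rho=r-\frac\ep2$. By \eqref{absorb}, $X_{r-\ep,C}(t)\leq X_{\rho,C}(t)-(L+2)t$ for all large $t$. By Proposition \ref{prop:front} (ii), $u(t,\cdot)>\lambda$ on $(-\infty,X_{r-\ep,C}(t)]$ for all large $t$.
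\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sandwich}]
The lower bound is Theorem \ref{th:acc}. For the upper bound, take $\rho=\overline r+\frac\ep2$. By \eqref{absorb}, $X_{\overline r+\ep,\overline C}(t)\geq X_{\rho,\overline C}(t)+(L+2)t$ for all large $t$. By Proposition \ref{prop:front} (i), $u(t,\cdot)<\lambda$ on $[X_{\overline r+\ep,\overline C}(t),+\infty)$ for all large $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} M. Alfaro, {\it Slowing Allee effect versus accelerating heavy tails in monostable reaction diffusion equations}, Nonlinearity 30 (2017), 687--702; arXiv:1505.04626.

\bibitem{Alf-Gil} M. Alfaro and T. Giletti, {\it Interplay of nonlinear diffusion, initial tails and Allee effect on the speed of invasions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1223--1255.

\bibitem{Aro-Wei} D. G. Aronson and H. F. Weinberger, {\it Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

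\bibitem{Bou-Cov-Zha} E. Bouin, J. Coville and X. Zhang, {\it Acceleration or finite speed propagation in weakly monostable reaction-diffusion equations}, arXiv:2312.09614.

\bibitem{Ham-Roq} F. Hamel and L. Roques, {\it Fast propagation for KPP equations with slowly decaying initial conditions}, J. Differential Equations 249 (2010), 1726--1745.

\bibitem{Hen} C. Henderson, {\it Propagation of solutions to the Fisher-KPP equation with slowly decaying initial data}, Nonlinearity 29 (2016), 3215--3240; numbering as in arXiv:1505.07921.

\bibitem{Kay-She-Leo} A. L. Kay, J. A. Sherratt and J. B. McLeod, {\it Comparison theorems and variable speed waves for a scalar reaction-diffusion equation}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 1133--1161.

\bibitem{Lea-Nee-Kay} J. A. Leach, D. J. Needham and A. L. Kay, {\it The evolution of reaction-diffusion waves in a class of scalar reaction-diffusion equations: algebraic decay rates}, Phys. D 167 (2002), 153--182.

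\bibitem{Lia-Xu-Zho} X. Liang, L. Xu and T. Zhou, {\it Spreading speeds for Fisher-KPP equations with slowly decaying initial data in an almost periodic setting}, arXiv:2606.31553.

\bibitem{Nee-Bar} D. J. Needham and A. N. Barnes, {\it Reaction-diffusion and phase waves occurring in a class of scalar reaction-diffusion equations}, Nonlinearity 12 (1999), 41--58.

\bibitem{Pro-Wei} M. H. Protter and H. F. Weinberger, {\it Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

\bibitem{Zha-Zla} Y. P. Zhang and A. Zlato\v s, {\it Long time dynamics for combustion in random media}, arXiv:2008.02391.

\bibitem{Zla} A. Zlato\v s, {\it Quenching and propagation of combustion without ignition temperature cutoff}, Nonlinearity 18 (2005), 1463--1475.

\end{thebibliography}

\end{document}
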